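\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\e{\varepsilon}
\def\g{\gamma}
\def\tg{{\tilde\gamma}}
\def\RR{\mathbb R}
\def\sC{\mathsf C}
\def\V{\mathcal V}
\def\E{\mathcal E}
\def\X{\mathcal X}
\def\J{\mathcal J}
\def\cL{\mathcal L}
\def\hh{\mathfrak h}
\def\mm{\mathfrak m}
\def\jx{\langle\xi\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Sharp error estimates for high-contrast stratified elastic media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a clamped elastic cylinder, stratified along its axis, whose modulus and inverse modulus are only bounded in $L^1$. We prove that its Green operator is H\"older continuous of exponent $1/2$, in the operator norm of $L^2$, with respect to the primitives of the laminate coefficients. The exponent is optimal, even for a fixed smooth load. This makes the convergence theorem of Bellieud and Cooper quantitative, and covers anisotropic layers and limit measures with common or boundary atoms. If the limit measures give mass $O(r^\alpha)$ to intervals of length $r$, where $0\le\alpha<1$, the optimal exponent is $1/(2-\alpha)$.
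\end{abstract}

\maketitle

\section{Introduction}

The displacement of a clamped, stratified elastic cylinder $\Omega=(0,L)\times\omega$ under a load $f$ solves
\begin{equation}\label{Pe}
-\Div\big(\sC_\e(x_1)e(u_\e)\big)=f,\qquad u_\e\in H^1_0(\Omega;\RR^3).
\end{equation}
We assume that $\sC_\e$ is comparable to a scalar modulus $\mu_\e$, and that $\mu_\e$ and $\mu_\e^{-1}$ are bounded in $L^1(0,L)$. Thin soft layers may then turn into elastic joints as $\e\to0$, and thin stiff layers into membranes. We ask how far $u_\e$ is from its limit.

For bounded contrast the effective tensor is classical \cite{Ba,ScMu,GuMo}. Scalar equations with measure-valued limit coefficients were treated in \cite{BoPi,GuHeMo}. The work closest to ours is that of Bellieud and Cooper \cite{BeCo}, on isotropic layers with Lam\'e coefficients $l\mu_\e$ and $\mu_\e$. They suppose that $\mu_\e^{-1}$ and $\mu_\e$ converge weakly* to measures with no common atom and no atom at $0$ or $L$. For $f\in L^\infty$ they prove that $u_\e$ converges weakly* in $BD(\Omega)$, and they identify the limit problem. They leave aside error estimates and anisotropic elasticity, and they point out that the measures no longer determine the limit when they share an atom.

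Error estimates are well developed for periodic media: see \cite{KeLiSh,Xu} for bounded contrast in Lipschitz domains, and \cite{ChCo,CoKaSm,FuJi,CoKa} for high contrast. We know of none that holds under the $L^1$ bounds alone.

We describe a medium by the curve traced by $x_1$ and the primitives of its laminate coefficients, and call this curve its \emph{profile}. A uniform limit of such curves has arcs along which $x_1$ is constant, and these record the internal structure of the interfaces. The device is borrowed from the graph completions of control theory \cite{BrRa}. Each profile $\g$ has a Green operator $G_\g$, given by an explicit variational problem. Our main result reads as follows.

\begin{theorem*}
If $\omega$ is a bounded Lipschitz domain, any two profiles satisfy
\[
\|G_\g-G_\tg\|_{L^2(\Omega)\to L^2(\Omega)}\le C\max|\g-\tg|^{1/2},
\]
where $C$ depends only on $\Omega$, the $L^1$ bounds and the anisotropy ratio. The exponent $1/2$ cannot be increased.
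\end{theorem*}

The proof has two parts. The first shows that the strain has half a tangential derivative, in a Besov sense, uniformly in the medium. It starts from the variational difference quotients of Savar\'e \cite{Sa}. Since no weighted Korn inequality is available, we move the displacement as a differential form instead of translating it. Loads in $L^2$ are a borderline case, which we reach by an almost orthogonality argument.

The second part turns the mollified solution for one medium into a test field for the other. As in \cite{BeCo}, the mismatch is spread over small cells in proportion to the compliance. We also show that a boundary layer, created by the Poisson effect at the clamped edge of a stiff layer, prevents any improvement of the exponent for smoother loads or weaker norms.

\section{Notations}

The set $\omega\subset\RR^2$ is a bounded Lipschitz domain, and $x=(x_1,x')$. We denote by $\mathbb S^d$ the symmetric matrices of order $d$, and by $a\odot b$ the symmetric part of $a\otimes b$. We identify $\RR^2$ and $\mathbb S^2$ with the elements of $\RR^3$ and $\mathbb S^3$ whose entries with an index $1$ vanish. The operators $\nabla'$ and $\Div'$ act in $x'$. We put $u'=(u_2,u_3)$ and write $e'u$ for the symmetric part of $\nabla'u'$, so that
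\[
e(u)=e_1\odot(\partial_1u+\nabla'u_1)+e'u .
\]

Functions on $\omega$ are extended by zero. The unitary Fourier transform in $x'$ is $\hat g(\xi)$, and $\jx=(1+|\xi|^2)^{1/2}$. The symbol $\|\cdot\|$ is the $L^2$ norm, $\iint$ is the integral over $(0,1)\times\RR^2$, and $k$ always ranges over $1,2,4,8,\dots$.

We set $\omega_r=\{x'\in\omega:\dist(x',\partial\omega)<r\}$. We fix a standard mollifier $\rho_r$ on $\RR^2$, of radius $r$, and a cut-off $0\le\zeta_r\le1$ with $|\nabla'\zeta_r|\le1/r$, equal to $0$ outside $\omega\setminus\omega_r$ and to $1$ on $\omega\setminus\omega_{2r}$. The function
\[
\Pi_rg:=\rho_r*(\zeta_rg)
\]
is smooth and vanishes outside $\omega$.

Constants $C$ depend only on $\Omega$ and on the number $\Lambda$ of Definition \ref{defprofile}. In Theorem \ref{th} and Section \ref{secproof} they also depend on the numbers $\alpha,\Lambda'$ of \eqref{Ha}.

\section{Setting of the problem and results}

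We assume that the symmetric operators $\sC_\e(x_1)$ on $\mathbb S^3$ satisfy, for some $c_0>0$,
\begin{equation}\label{hyp}
c_0\mu_\e\le\sC_\e\le c_0^{-1}\mu_\e,\qquad \mu_\e^{\pm1}\in L^\infty(0,L),\qquad\int_0^L(\mu_\e+\mu_\e^{-1})\,dx_1\le c_0^{-1}.
\end{equation}
Completing the square in $q\in\RR^3$ gives, for $\Gamma\in\mathbb S^2$,
\begin{equation}\label{square}
\sC_\e(e_1\odot q+\Gamma):(e_1\odot q+\Gamma)=N_\e^{-1}(q+B_\e\Gamma)\cdot(q+B_\e\Gamma)+M_\e\Gamma:\Gamma .
\end{equation}
Here $N_\e$ is comparable to $\mu_\e^{-1}$, $M_\e$ is comparable to $\mu_\e$, and $B_\e$ is bounded. These are the coefficients that are averaged in \cite{Ba,ScMu}. The media of \cite{BeCo} are $\sC_\e=\mu_\e\sC^\circ$, where $\sC^\circ\Xi=l(\tr\Xi)I+2\Xi$ and $l\ge0$. Their coefficients are $(\mu_\e^{-1}N^\circ,B^\circ,\mu_\e M^\circ)$, with $b=l/(l+2)$ and
\begin{equation}\label{iso}
N^\circ=\operatorname{diag}\big(\tfrac1{l+2},1,1\big),\qquad B^\circ\Gamma=b(\tr\Gamma)e_1,\qquad M^\circ\Gamma=2b(\tr\Gamma)I_2+2\Gamma .
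\end{equation}

\begin{definition}\label{defprofile}
Fix $\Lambda>0$. A \emph{profile} is a Lipschitz curve $\g$ on $[0,1]$ with $\g(0)=0$ and $\dot\g=(p,N,B,M)$. Here $p\ge0$, $N$ and $M$ are non-negative symmetric operators on $\RR^3$ and $\mathbb S^2$, and $B:\mathbb S^2\to\RR^3$ is linear. With $n=\tr N$ and $m=\tr M$, we require
\begin{equation}\label{cone}
\begin{gathered}
\Lambda N\ge n,\qquad \Lambda M\ge m,\qquad|B|\le\Lambda p,\qquad p^2\le\Lambda nm,\\
\int_0^1p\,ds=L,\qquad\int_0^1(n+m)\,ds\le\Lambda .
\end{gathered}
\end{equation}
The first component of $\g$ is denoted by $t$.
\end{definition}

For any increasing bi-Lipschitz map $t$ of $[0,1]$ onto $[0,L]$, the curve
\begin{equation}\label{ge}
\g_\e(s)=\int_0^{t(s)}(1,N_\e,B_\e,M_\e)\,dx_1
\end{equation}
is a profile, with $\Lambda$ depending only on $c_0$.

Given a profile and a field $U(s,x')$, we set
\[
QU=\partial_sU+p\nabla'U_1,\qquad DU=QU+Be'U=\partial_sU+P\nabla'U .
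\]
The last equality defines the linear map $P(s)$. It depends linearly on $(p,B)$, and $|P|\le Cp$. We also set
\[
|U|_s^2=\int_{\RR^2}\Big(\frac{|QU|^2}n+m|e'U|^2\Big)dx',\qquad\|U\|_\g^2=\int_0^1|U|_s^2\,ds .
\]
We agree that $0/0=0$, that $c/0=\infty$ for $c>0$, and that terms with a vanishing coefficient are omitted.

Let $\V_\g$ consist of the fields $U\in L^\infty(0,1;L^2(\omega;\RR^3))$, extended by zero to $\RR^3$, such that the distribution $QU$ is a function on $\RR^3$, $U'(s)\in H^1_0(\omega;\RR^2)$ for a.e.\ $s$ with $m(s)>0$, and $\|U\|_\g<\infty$. Put
\[
a_s(U,\Psi)=\int_{\RR^2}\big(N^{-1}DU\cdot D\Psi+Me'U:e'\Psi\big)dx',\qquad a_\g=\int_0^1a_s\,ds .
\]
By \eqref{cone}, $a_s(U,U)$ is comparable to $|U|_s^2$. For $f\in L^2(\Omega;\RR^3)$, the problem attached to $\g$ is
\begin{equation}\label{Pg}
U\in\V_\g,\qquad a_\g(U,\Psi)=\ell_\g(\Psi):=\iint p\,f(t(s),x')\cdot\Psi\qquad\forall\,\Psi\in\V_\g .
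\end{equation}
By Lemma \ref{lemF} it has a unique solution, and $\|U\|_\g\le C\|f\|$.

The relation $u(t(s),x')=U(s,x')$ defines a field $u$ a.e.\ in $\Omega$. It belongs to $BD(\Omega)$, since its strain is the image of the measure $(e_1\odot QU+p\,e'U)\,ds\,dx'$. We set $G_\g f=u$. The operator $G_\g$ is bounded and self-adjoint on $L^2(\Omega;\RR^3)$. By \eqref{square} and Korn's inequality, $G_{\g_\e}f=u_\e$ for every choice of $t$ in \eqref{ge}. The traction on the layers is $\tau=N^{-1}DU$, extended to all $s$ by Lemma \ref{lemtau}.

The concentration of a profile is measured by the condition
\begin{equation}\label{Ha}
\int_{t^{-1}(I)}(n+m)\,ds\le\Lambda'|I|^\alpha\quad\text{for all intervals $I$ of positive length}.
\end{equation}
For $\alpha=0$ it is no restriction.

\begin{theorem}\label{th}
Let $\g,\tg$ be distinct profiles, one of which satisfies \eqref{Ha} with $\alpha\in[0,1]$. Set
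\[
\delta=\max_{[0,1]}|\g-\tg|,\qquad h=\delta^{1/(2-\alpha)},\qquad
\hh=\begin{cases}h&\text{if }\alpha<1,\\ h\log(2+1/h)&\text{if }\alpha=1.\end{cases}
\]
Then
\begin{equation}\label{main}
\|G_\g-G_\tg\|_{L^2\to L^2}\le C\hh .
\end{equation}
Moreover, if $\delta\le1/C$, the solutions $U,\tilde U$ for a load $f$ satisfy
\begin{equation}\label{main2}
\max_s\|\tilde U(s)-U(s)\|^2+\iint\Big(\tilde n|\tilde\tau-\Pi_h\tau|^2+\tilde m|e'(\tilde U-\rho_h*U)|^2\Big)\le C\hh\|f\|^2 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thopt}
Let $0\le\alpha<1$ and $l>0$, and suppose that $\partial\omega$ contains a line segment. There exist $f\in C_c^\infty(\Omega;\RR^3)$, $c>0$ and piecewise constant moduli $\mu_j,\tilde\mu_j$ with the following properties. The profiles $\g_j,\tg_j$ of $\mu_j\sC^\circ,\tilde\mu_j\sC^\circ$, with $t(s)=Ls$, satisfy \eqref{cone} and \eqref{Ha} with fixed constants. Their distance $\delta_j=\max|\g_j-\tg_j|$ is positive and tends to $0$, and
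\[
\Big|\int_\Omega f\cdot(G_{\g_j}f-G_{\tg_j}f)\,dx\Big|\ge c\,\delta_j^{1/(2-\alpha)} .
\]
\end{theorem}

\begin{corollary}
Assume \eqref{hyp} only. Along a subsequence, suitably parametrized profiles $\g_\e$ converge uniformly to a profile $\g$. For every $f\in L^2(\Omega;\RR^3)$, $u_\e$ then converges to $G_\g f$ weakly* in $BD(\Omega)$, and
\[
\|u_\e-G_\g f\|\le C\max|\g_\e-\g|^{1/2}\,\|f\| .
\]
\end{corollary}

\begin{proof}
Choose $t$ in \eqref{ge} so that $p+n+m$ is constant. The $\g_\e$ are then uniformly Lipschitz, so a subsequence converges. The limit is a profile, because the first line of \eqref{cone} defines a closed convex set. Now use \eqref{main} and the bound $\int_\Omega|e(u_\e)|\le C(\int_\Omega\mu_\e|e(u_\e)|^2)^{1/2}\le C\|f\|$.
\end{proof}

In the setting of \cite{BeCo}, the rate can be read from the limit measures.

\begin{corollary}\label{corBC}
Let $\sC_\e=\mu_\e\sC^\circ$ satisfy \eqref{hyp}. Suppose that $\mu_\e^{-1}dx_1$ and $\mu_\e dx_1$ converge weakly* on $[0,L]$ to measures $\nu$ and $\mm$ with no common atom. Let $d_\e$ be the larger of their L\'evy distances to these limits, and let
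\[
\varpi(r)=\sup_x\min\big\{\nu([x-r,x+r]),\,\mm([x-r,x+r])\big\}.
\]
For every $f\in L^2(\Omega;\RR^3)$, the whole sequence $u_\e$ has a limit $u$, and
\[
\|u_\e-u\|\le C\big(d_\e+\varpi(5d_\e)\big)^{1/2}\|f\| .
\]
\end{corollary}

Under the remaining hypotheses of \cite{BeCo}, this limit is necessarily the solution of the effective problem found there.

\begin{proof}
We have $d_\e\to0$, and $\varpi(0^+)=0$ because there is no common atom. For each $s\in[0,1]$ there is exactly one triple $(t,y,z)$ with $t\in[0,L]$ and
\begin{gather*}
t+y+z=s\big(L+(\nu+\mm)([0,L])\big),\\
\nu([0,t))\le y\le\nu([0,t]),\qquad\mm([0,t))\le z\le\mm([0,t]).
\end{gather*}
Put $\g(s)=(t,yN^\circ,tB^\circ,zM^\circ)$, and parametrize $\g_\e$ by the same rule. The sums $t_\e+y_\e+z_\e$ and $t+y+z$ differ by at most $2d_\e$.

If $t_\e>t+4d_\e$, then $y_\e\ge y-d_\e$ and $z_\e\ge z-d_\e$, which contradicts the last statement. By symmetry, $|t_\e-t|\le4d_\e$. Hence $|y_\e-y|\le d_\e+\nu([t-5d_\e,t+5d_\e])$, and similarly for $z$. One of these two differences is at most $d_\e+\varpi(5d_\e)$, and comparing the sums bounds the other. Thus $\max|\g_\e-\g|\le C(d_\e+\varpi(5d_\e))$. In particular $\g$ is a profile, and \eqref{main} applies.
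\end{proof}

\begin{remark}
The rate in Corollary \ref{corBC} is attained for every $\omega$ and $l$. Let $\mu_\e=\e$ on $(t_0,t_0+\e)$ and $\mu_\e=1$ elsewhere, with $0<t_0<L$. The corollary gives an error $O(\e^{1/2})$. On $t^{-1}(t_0)$ we have $p=m=0$, so Lemma \ref{lemtau} shows that $U$ interpolates affinely between the traces $u^-$ and $u^+$. By \eqref{main2}, $u_\e(t_0+\e y,\cdot)\to(1-y)u^-+yu^+$ for $0<y<1$. Therefore $\liminf\e^{-1}\|u_\e-u\|^2\ge\frac13\|u^+-u^-\|^2$. The jump is non-zero for some $f$: the map $U\mapsto u$ is injective for this profile, so the solutions are dense in $\V_\g$.
\end{remark}

\begin{remark}
Let $\sC_\e$ be $\e$-periodic and satisfy \eqref{hyp}, with any contrast. The mean values of $N_\e,B_\e,M_\e$ define a homogeneous medium at distance $O(\e)$, which satisfies \eqref{Ha} with $\alpha=1$. The error is therefore $O(\e\log(1/\e))$, the rate obtained in \cite{Xu} for bounded contrast. For $\alpha=1$ no rate better than $\delta$ is possible, as one sees by multiplying a constant tensor by $1+\delta$. We do not know whether the logarithm is needed in Theorem \ref{th}.
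\end{remark}

\section{Technical preliminaries and a priori estimates}

For $U\in\V_\g$ we introduce the energy at frequency $\xi$,
\[
\E_U(\xi)=\int_0^1\Big(\frac{|\widehat{QU}|^2}n+m|\widehat{e'U}|^2\Big)ds,\qquad\text{so that}\quad\int\E_U\,d\xi=\|U\|_\g^2 .
\]
By \eqref{cone}, the function $g_U=|\widehat{QU}|+p|\widehat{e'U}|$ satisfies
\begin{equation}\label{gU}
\int_0^1\frac{g_U^2}n\,ds\le C\E_U .
\end{equation}
The first lemma replaces Korn's inequality.

\begin{lemma}\label{lemF}
Let $U\in\V_\g$. For a.e.\ $\xi$, all $s\in[0,1]$, both signs, and all intervals $J\subset[0,1]$,
\begin{gather}
|\hat U(s,\xi)|\le C\int_{\{0\le\pm(t(\sigma)-t(s))\le1/|\xi|\}}g_U\,d\sigma,\label{F1}\\
\sup_J|\hat U|+\int_J|\partial_s\hat U|\,ds\le C\int_{\{\dist(t(\sigma),t(J))\le1/|\xi|\}}g_U\,d\sigma.\label{F2}
\end{gather}
The space $\V_\g$ is a Hilbert space, and it embeds in $C([0,1];L^2)$ with norm at most $C$.
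\end{lemma}

\begin{proof}
For a.e.\ $\xi$, the function $\hat U(\cdot,\xi)$ is absolutely continuous on $\RR$ and $\partial_s\hat U=\widehat{QU}-ip\hat U_1\xi$. Extend $t$ to $\RR$ by taking $p=1$ outside $[0,1]$, where $U$ and $g_U$ vanish. Let $K\subset\RR$ be the interval in \eqref{F1}, and let $\beta=\int_Kg_U$. For $\sigma\in K$ we obtain successively
\[
|\hat U_1(\sigma)-\hat U_1(s)|\le\beta,\qquad\big|\hat U'(\sigma)-\hat U'(s)+i(t(\sigma)-t(s))\hat U_1(s)\xi\big|\le2\beta .
\]
Integrate the second inequality against the probability measure $|\xi|p\,d\sigma$ on $K$, and use $|\xi||\hat U'|\le\sqrt2|\widehat{e'U}|$. This gives
\[
\int_0^1\Big|\hat U'(s)\mp iy\,\hat U_1(s)\frac\xi{|\xi|}\Big|\,dy\le4\beta .
\]
The coefficients of an affine function are controlled by its norm in $L^1(0,1)$, so \eqref{F1} follows.

By \eqref{F1} and Fubini's theorem, $|\xi|\int_Jp|\hat U_1|$ is bounded by the right-hand side of \eqref{F2}. This proves \eqref{F2}. In particular $\sup_s|\hat U|^2\le C\E_U$, which gives the embedding by dominated convergence. Completeness follows from the embedding and from Korn's inequality in $H^1_0(\omega)$.
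\end{proof}

\begin{lemma}\label{lemtau}
Let $U$ solve \eqref{Pg}, and define the matrix field $S$ by $S:\nabla'\psi=\tau\cdot P\nabla'\psi+Me'U:e'\psi$ for all $\psi$. Then
\begin{equation}\label{Sbound}
\frac{|S|^2}m\le C\Big(\frac{|QU|^2}n+m|e'U|^2\Big),\qquad\int_0^1\frac{|\hat S|^2}m\,ds\le C\E_U .
\end{equation}
The traction $\tau$ coincides a.e.\ on $\{n>0\}$ with an element of $W^{1,1}(0,1;H^{-1}(\omega))$, still denoted by $\tau$, such that
\[
\partial_s\tau=-\Div'S-p\,f(t(s),\cdot).
\]
\end{lemma}

\begin{proof}
The field $S$ is a linear function of $(QU,e'U)$ whose coefficients depend on $s$ only. Thus \eqref{Sbound} follows from \eqref{cone}.

Let $Y(s)=\int_0^s(-\Div'S-pf)$, with values in $H^{-1}(\omega)$. Test \eqref{Pg} with $\psi(x')\int_0^sn\beta$, where $\psi\in H^1_0(\omega;\RR^3)$, $\beta\in L^\infty(0,1)$ and $\int_0^1n\beta=0$. An integration by parts gives $\int_0^1n\beta\langle\tau-Y,\psi\rangle\,ds=0$. Hence $\tau-Y$ is constant a.e.\ on $\{n>0\}$.
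\end{proof}

\begin{lemma}\label{lemPi}
For $0<r\le L$, $g\in L^2(\RR^2)$ and $z\in H^1_0(\omega)$,
\begin{gather*}
\|\Pi_rg\|+r\|\nabla'\Pi_rg\|\le C\|g\|,\qquad r\|\Pi_rg\|\le C\|g\|_{H^{-1}(\RR^2)},\\
r^{-1}\|z-\Pi_rz\|+\|\nabla'\Pi_rz\|+r\|\nabla'\nabla'\Pi_rz\|\le C\|\nabla'z\| .
\end{gather*}
If $g$ vanishes outside $\omega_r$, then $\int_{\jx\le2k}|\hat g|^2d\xi\le Crk\|g\|^2$.
\end{lemma}

\begin{proof}
The first inequality is standard, and the second is dual to $r\|\zeta_r(\rho_r*\phi)\|_{H^1}\le C\|\phi\|$. Hardy's inequality gives $\|z\|_{L^2(\omega_{2r})}\le Cr\|\nabla'z\|$. Hence $r^{-1}\|z-\zeta_rz\|+\|\nabla'(\zeta_rz)\|\le C\|\nabla'z\|$, which yields the third inequality.

The last assertion follows by duality from $\|\phi\|^2_{L^2(\omega_r)}\le Cr\|\phi\|\|\phi\|_{H^1}$. This in turn comes from the one-dimensional inequality $\sup|\phi|^2\le\|\phi\|\|\dot\phi\|$ on lines transversal to $\partial\omega$.
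\end{proof}

We next construct deformations that push supports into $\omega$. There exist $X_0\in C_c^\infty(\RR^2;\RR^2)$ and $h_0>0$ such that
\begin{equation}\label{X0}
\dist(x'+\theta X_0(x'),\omega)\ge5\theta\qquad\text{for }x'\notin\omega,\ 0\le\theta\le h_0 .
\end{equation}
Indeed, cover $\partial\omega$ by finitely many charts in which $\omega$ is a Lipschitz subgraph in a direction $v_i$. Let $\phi_i\ge0$ be a subordinate partition of unity near $\partial\omega$. A point outside $\omega$ that moves by a small length $\theta$ along $v_i$, within the chart, ends at distance at least $c\theta$ from $\omega$. Perform the displacements $\theta\phi_i(x')v_i$ one after the other, the largest last. This shows that a large multiple of $\sum\phi_iv_i$ satisfies \eqref{X0}.

For $X=X_0+y$, with $y$ constant and $|y|\le1$, we set
\[
\Phi=\mathrm{id}+hX,\qquad T_h^XU=\big(U_1\circ\Phi,\ (\nabla'\Phi)^T\,U'\circ\Phi\big).
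\]
Thus $U$ is pulled back as a one-form. We decrease $h_0$ whenever necessary; in particular $h_0|\nabla'X_0|\le1/2$.

\begin{lemma}\label{lemT}
Let $0<h\le h_0$ and $T=T^X_h$. The operator $T$ maps $\V_\g$ into itself, and $T_h^{X_0}U$ vanishes on $\omega_{2h}$ for all $U\in\V_\g$. Moreover
\begin{gather}
\|T-\mathrm{Id}\|_{H^{j+1}(\RR^2)\to H^j(\RR^2)}\le Ch\qquad(j=-1,0,1),\label{T1}\\
|a_s(TU,TU)-a_s(U,U)|\le Ch|U|_s^2 .\label{T2}
\end{gather}
The last inequality holds for all fields of finite energy supported, in $x'$, within distance $1$ of $\omega$.
\end{lemma}

\begin{proof}
The assertions on supports follow from \eqref{X0}, since $\Phi$ is $2$-Lipschitz. The operator
\begin{equation}\label{defA}
Aw(x')=\int_0^hX(x')\cdot w(x'+\theta X(x'))\,d\theta
\end{equation}
has norm at most $Ch$ on $H^j(\RR^2)$ for $|j|\le1$, and $A\nabla'g=g\circ\Phi-g$. This gives \eqref{T1}. The chain rule gives
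\[
Q(TU)=T(QU),\qquad e'(TU)=(\nabla'\Phi)^T\big((e'U)\circ\Phi\big)\nabla'\Phi+h\sum_{i=2}^3(U_i\circ\Phi)\nabla'\nabla'X_i .
\]
The coefficients of $a_s$ do not depend on $x'$, the Jacobian of $\Phi$ is $1+O(h)$, and $\|U'(s)\|\le C\|e'U(s)\|$. These facts imply \eqref{T2}.
\end{proof}

\section{Tangential regularity}

This section is devoted to the following estimates, which do not use \eqref{Ha}.

\begin{proposition}\label{propreg}
Let $U$ solve \eqref{Pg} with $\|f\|\le1$. For $0<h\le h_0$, $|y|\le h_0$, $r>0$ and all $k$,
\begin{gather}
\|T_h^XU-U\|_\g^2\le Ch,\qquad\|U(\cdot,\cdot+y)-U\|_\g^2\le C|y|,\label{R1}\\
\int_{\jx\ge k}\E_U\,d\xi\le\frac Ck,\label{R2}\\
\int_0^1\!\!\int_{\omega_r}\Big(\frac{|QU|^2}n+m|e'U|^2\Big)dx'ds\le Cr .\label{R3}
\end{gather}
\end{proposition}

We first prove two lemmas. The first one shows that difference quotients decay away from the load.

\begin{lemma}\label{lemloc}
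Let $U$ solve \eqref{Pg}, and let $W=T_h^XU-U$ with $0<h\le h_0$. Then
\begin{equation}\label{glob}
\|W\|_\g^2\le Ch\|U\|_\g^2+C|\ell_\g(W)| .
\end{equation}
If $f$ vanishes for $x_1$ outside an interval $I$, then for $0<r\le L$,
\begin{equation}\label{loc}
\int_{\{\dist(t(s),I)\ge r\}}|W|_s^2\,ds\le C\frac hr\|U\|_\g^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{T2},
\begin{equation}\label{sav}
a_s(W,W)\le Ch|U|_s^2-2a_s(U,W).
\end{equation}
Integrating in $s$ gives \eqref{glob}.

Let $0\le\chi\le1$ be smooth on $\RR$, equal to $0$ on $I$ and to $1$ at distance at least $r$ from $I$, with $r|\dot\chi|+r^2|\ddot\chi|\le C$. We evaluate $\chi,\dot\chi,\ddot\chi$ at $t(s)$. By \eqref{sav}, it suffices to prove
\begin{equation}\label{flux}
\Big|\int_0^1\chi\,a_s(U,W)\,ds\Big|\le C\frac hr\|U\|^2_\g .
\end{equation}
The test field $\chi W$ is not suitable, because the energy does not control $\nabla'U_1$. We correct it by means of $z=AU'$, with $A$ given by \eqref{defA}. We have
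\[
\partial_sz+pW_1=A(QU)' .
\]
Where $m>0$, we also have $z\in H^1_0(\omega)$ and $\|\nabla'z\|+\|W'\|\le Ch\|e'U\|$. Set
\[
W^\flat=(\Pi_rW_1,\nabla'\Pi_rz),\qquad z^\sharp=z-\Pi_rz,\qquad\Psi=\chi(W-W^\flat)+\dot\chi\,z^\sharp e_1 .
\]
Then
\[
QW^\flat=\big(\Pi_r(T_h^XQU-QU)_1,\ \nabla'\Pi_rA(QU)'\big),\qquad e'W^\flat=\nabla'\nabla'\Pi_rz .
\]
Lemma \ref{lemPi} and \eqref{T1} give $|W^\flat|_s\le C(h/r)|U|_s$.

Next, $e'\Psi=\chi\,e'(W-W^\flat)$, and
\begin{align*}
Q\Psi-\chi\,Q(W-W^\flat)={}&\big(\dot\chi\,(\mathrm{Id}-\Pi_r)A(QU)'+p\ddot\chi z^\sharp\big)e_1\\
&+p\dot\chi\,\big(W'-\nabla'\Pi_rz+\nabla'z^\sharp\big).
\end{align*}
By Lemma \ref{lemPi}, the right-hand side has norm at most $C(h/r)(\|QU\|+p\|e'U\|)$ in $L^2(\RR^2)$. This is at most $C(h/r)n^{1/2}|U|_s$. Therefore $\Psi\in\V_\g$ and
\[
|a_s(U,\Psi)-\chi\,a_s(U,W)|\le C(h/r)|U|_s^2 .
\]
Since $\Psi=0$ on $t^{-1}(I)$, we have $a_\g(U,\Psi)=0$, and \eqref{flux} follows.
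\end{proof}

For each $k$, split $(0,L)$ into $k$ equal intervals. Let $\mathcal D$ be the family of all these intervals. For $I\in\mathcal D$ of length $L/k$, set
\begin{gather*}
w_I(x_1)=1+k\dist(x_1,I),\qquad
\|u\|_I^2=\int_I\int_{\RR^2}\min\{1,\jx/k\}^4|\hat u|^2\,d\xi\,dx_1,\\
\kappa_I=\inf_{t_0\in[0,L]}\int_0^1w_I(t(s))^{-4}\min\{1,k|t(s)-t_0|\}\,n(s)\,ds .
\end{gather*}
The number $\kappa_I$ measures the compliance near $I$, discounting what is concentrated near one point. This discount makes it summable over the scales.

\begin{lemma}\label{lemkappa}
If $U\in\V_\g$ and $u(t(s),\cdot)=U(s,\cdot)$, then
\begin{equation}\label{k1}
k\|u\|_I^2\le C\kappa_I\|U\|_\g^2 .
\end{equation}
Moreover, for every $t_0\in[0,L]$,
\begin{equation}\label{k2}
\sum_{I\in\mathcal D}\kappa_I\,w_I(t_0)^{-1/2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_0$ and $\xi$. For $x_1\in I$, bound $\hat u(x_1,\xi)$ by \eqref{F1}, choosing the sign of $x_1-t_0$. A given $\sigma$ contributes only if $x_1$ lies between $t_0$ and $t(\sigma)$. Such $x_1\in I$ form a set of measure at most $Ck^{-1}\min\{1,k|t(\sigma)-t_0|\}$. Also, $\sigma$ contributes only if $\dist(t(\sigma),I)\le\min\{L,1/|\xi|\}$, and then $\min\{1,\jx/k\}\le C/w_I(t(\sigma))$. Minkowski's inequality gives
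\[
\min\{1,\jx/k\}^2\|\hat u(\cdot,\xi)\|_{L^2(I)}\le\frac C{\sqrt k}\int_0^1w_I(t)^{-2}\min\{1,k|t-t_0|\}^{1/2}g_U\,d\sigma .
\]
Apply the Cauchy--Schwarz inequality and \eqref{gU}, square, integrate in $\xi$, and minimize over $t_0$. This proves \eqref{k1}.

Since $1+k|t-t_0|\le Cw_I(t)w_I(t_0)$, we have
\[
\sum_{|I|=L/k}w_I(t)^{-4}w_I(t_0)^{-1/2}\le C(1+k|t-t_0|)^{-1/2}.
\]
Use the same $t_0$ in every $\kappa_I$. The sum in \eqref{k2} is then at most
\[
C\int_0^1\sum_k\frac{\min\{1,k|t-t_0|\}}{(1+k|t-t_0|)^{1/2}}\,n\,ds\le C\int_0^1n\,ds .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{propreg}]
For $I\in\mathcal D$ of length $L/k$, let $\hat f_I$ be the restriction of $\hat f$ to $I\times\{k\le\jx<2k\}$. Then $f=\sum f_I$ is an orthogonal sum in $L^2((0,L)\times\RR^2)$. Let $U_I$ solve \eqref{Pg} for the load $f_I$, let $u_I$ be the corresponding field on $\Omega$, and let $W_I=T_h^XU_I-U_I$.

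We have $\|U_I\|_\g^2\le C\|f_I\|\|u_I\|_I$. Together with \eqref{k1}, this gives
\begin{equation}\label{UI}
\|U_I\|_\g^2\le C\frac{\kappa_I}k\|f_I\|^2,\qquad\|u_I\|_I\le C\frac{\kappa_I}k\|f_I\| .
\end{equation}
We discard the intervals with $\kappa_I=0$, for which $U_I=0$.

Split $u_I$ at $\jx=k$. Apply \eqref{T1} with $j=1$ to the low frequencies and with $j=-1$ to the high ones. We get
\[
\Big|\int f_I\cdot(T_h^Xu_I-u_I)\,dx\Big|\le Chk\|f_I\|\|u_I\|_I\le Ch\kappa_I\|f_I\|^2 .
\]
Now \eqref{glob}, \eqref{loc} and \eqref{UI} show that, for $i=0,1,2,\dots$,
\[
\int_{\{w_I(t(s))\ge2^i\}}|W_I|_s^2\,ds\le C2^{-i}h\kappa_I\|f_I\|^2 .
\]
Hence $\int_0^1w_I(t)^{1/2}|W_I|_s^2\,ds\le Ch\kappa_I\|f_I\|^2$.

By the Cauchy--Schwarz inequality and \eqref{k2} with $t_0=t(s)$, every finite sum satisfies
\[
\Big|\sum_IW_I\Big|_s^2\le C\sum_I\kappa_I^{-1}w_I(t(s))^{1/2}|W_I|_s^2 .
\]
The integral of the right-hand side is at most $Ch\sum\|f_I\|^2\le Ch$. Since $U$ depends continuously on $f$, the first estimate in \eqref{R1} follows.

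For $|y|=1$ we have $T_h^{X_0+y}U-T_h^{X_0}U=T_h^{X_0}\big(U(\cdot,\cdot+hy)-U\big)$. With \eqref{T2}, this gives the second estimate in \eqref{R1}. It reads $\int|e^{iy\cdot\xi}-1|^2\E_U\,d\xi\le C|y|$, and averaging over $|y|\le h_0/k$ gives \eqref{R2} for $k\ge2$. Since $T_r^{X_0}U=0$ on $\omega_r$, \eqref{R1} gives \eqref{R3} for $r\le h_0$. The remaining cases follow from $\|U\|_\g\le C$.
\end{proof}

\section{Proof of Theorem \ref{th}}\label{secproof}

We may assume that $\delta$ is small and that $\|f\|=1$. Note that $\delta\le h$. The integrals of $\dot\g$ and $\dot\tg$ over any interval $K\subset[0,1]$ differ by at most $2\delta$. Hence \eqref{Ha} gives
\begin{equation}\label{mor}
\int_K(n+m+\tilde n+\tilde m)\,ds\le C\Big(h+\int_Kp\,ds\Big)^\alpha ,
\end{equation}
and the same holds with $\tilde p$ in place of $p$. We shall use only \eqref{mor}, so the two profiles play symmetric roles.

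The functional $\J_\g(\Psi)=\frac12a_\g(\Psi,\Psi)-\ell_\g(\Psi)$ has minimum $-\frac12\int_\Omega f\cdot G_\g f$, attained at $U$. Since $G_\g-G_\tg$ is self-adjoint, \eqref{main} will follow once we find $\tilde V\in\V_\tg$ such that
\begin{equation}\label{goal}
\J_\tg(\tilde V)\le\J_\g(U)+C\hh .
\end{equation}

We regularize the displacement and the traction, and record the resulting defect in the constitutive law:
\[
V=\rho_h*T_h^{X_0}U,\qquad\eta=\Pi_h\tau,\qquad R=DV-N\eta .
\]
The fields $V$ and $\eta$ vanish outside $\omega$ and belong to $W^{1,1}(0,1;H^j(\RR^2))$ for every $j$. Also $V\in\V_\g$.

The estimates are made one frequency at a time. Given $\xi$, set
\[
\lambda=\max\{h,1/\jx\},\qquad\vartheta=\delta\jx^2\lambda^\alpha=\max\{(h\jx)^{2-\alpha},(h\jx)^2\}.
\]
Split $[0,1]$ into $\lceil L/\lambda\rceil$ intervals $J$, called \emph{blocks}, on which $p$ has equal integrals. By \eqref{mor} and the inequality $(\int_Jp)^2\le\Lambda\int_Jn\int_Jm$,
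\begin{equation}\label{block}
\int_J(n+m+\tilde n+\tilde m)\le C\lambda^\alpha,\qquad C\int_Jn\ge\lambda^{2-\alpha}\ge\delta .
\end{equation}
For a field $F(s,x')$, define the function of $\xi$
\[
[F]^2=\sum_J\Big(\sup_J|\hat F|+\int_J|\partial_s\hat F|\,ds\Big)^2 .
\]
Finally, put
\[
\mathcal R=\int_0^1\frac{|\hat R|^2}n\,ds,\qquad\mathcal S=\delta\sum_J\Big(\int_J|\partial_s\hat\eta|\,ds\Big)^2,\qquad\X=\vartheta\E_V+(1+\vartheta)\mathcal R+\mathcal S .
\]

\begin{proposition}\label{propX}
We have $\|V-U\|_\g^2\le Ch$ and $\int_{\RR^2}(1+\vartheta)\X\,d\xi\le C\hh$.
\end{proposition}

The proof is given in Section \ref{secX}. The first assertion implies
\begin{equation}\label{JV}
\J_\g(V)=\J_\g(U)+\tfrac12a_\g(V-U,V-U)\le\J_\g(U)+Ch .
\end{equation}

\medskip\noindent\emph{Step 1: exchanging the coefficients.}
If $J$ is a block, the domain of integration in \eqref{F2} meets at most $C$ blocks, all near $J$. Thus \eqref{gU} and \eqref{block} give
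\begin{equation}\label{Vvar}
[V]^2\le C\lambda^\alpha\E_V,\qquad\delta[\nabla'V]^2\le C\vartheta\E_V .
\end{equation}
Since $N\eta=DV-R$, we have $\int_0^1n|\hat\eta|^2\le C(\E_V+\mathcal R)$. By \eqref{block},
\[
\sup_J|\hat\eta|^2\le2\Big(\int_J|\partial_s\hat\eta|\Big)^2+C\lambda^{\alpha-2}\int_Jn|\hat\eta|^2 ,
\]
and $\delta\lambda^{\alpha-2}\le\vartheta$. Hence the pair $F=(\nabla'V,\eta)$ satisfies
\begin{equation}\label{FX}
\delta[F]^2\le C\X .
\end{equation}
For any two components $F_i,F_j$, an integration by parts in $s$ gives
\begin{equation}\label{swap}
\Big|\int_0^1(\dot\tg-\dot\g)\,\hat F_i\overline{\hat F_j}\,ds\Big|\le C\delta[F_i][F_j]\le C\X .
\end{equation}
In particular,
\begin{equation}\label{Etilde}
\vartheta\int_0^1\big(\tilde n|\hat\eta|^2+\tilde m|\widehat{e'V}|^2\big)ds\le C\vartheta(\E_V+\X)\le C(1+\vartheta)\X .
\end{equation}

\medskip\noindent\emph{Step 2: the test field.}
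Let $E(s)$ be the linear map defined by $E(0)=0$ and $\dot EF=(\tilde P-P)\nabla'V-(\tilde N-N)\eta$. Then $|E|\le C\delta$, and
\[
\tilde DV-\tilde N\eta=R+\dot EF=\partial_s(EF)+R^*,\qquad R^*:=R-E\,\partial_sF .
\]

Since $\int_0^1n\ge L^2/\Lambda^2$, we can split $[0,1]$ into intervals $K$, called \emph{cells}, with $5\delta\le\int_Kn\le10\delta$. Then $\int_K\tilde n\ge\delta$. The cells do not depend on $\xi$. By \eqref{block}, each of them meets at most $C$ blocks. Therefore
\begin{equation}\label{cells}
\sum_K\Big(\int_K|\widehat{R^*}|\,ds\Big)^2\le C\delta\mathcal R+C\delta^2[F]^2\le C\delta\X .
\end{equation}

Let $c_K=\int_KR^*ds$, except that for the last cell we add $(EF)(1)$ to this integral. Define
\[
\tilde R=\frac{\tilde n\,c_K}{\int_K\tilde n}\ \text{ on }K,\qquad Z=-EF+\int_0^s(\tilde R-R^*),\qquad\tilde V=V+Z .
\]
The field $Z$ is smooth in $x'$, and it vanishes outside $\omega$ and at $s=0,1$. By construction,
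\begin{equation}\label{defect}
\tilde D\tilde V-\tilde N\eta=\tilde R+\tilde P\nabla'Z .
\end{equation}

On a cell $K$ we have $|\hat Z|\le C\delta|\hat F|+|\hat c_K|+\int_K|\widehat{R^*}|$. Hence \eqref{FX}, \eqref{cells} and \eqref{block} give
\begin{equation}\label{Z}
\sum_J\sup_J|\hat Z|^2\le C\delta\X,\qquad\int_0^1\frac{|\hat{\tilde R}|^2}{\tilde n}\,ds\le C\X,\qquad\int_0^1\tilde m|\widehat{\nabla'Z}|^2ds\le C\vartheta\X .
\end{equation}
As $|\tilde P|^2\le C\tilde n\tilde m$, it follows from \eqref{defect} and Proposition \ref{propX} that $\tilde V\in\V_\tg$ and
\begin{equation}\label{defect2}
\iint\frac{|\tilde D\tilde V-\tilde N\eta|^2}{\tilde n}\le C\hh .
\end{equation}

\medskip\noindent\emph{Step 3: the elastic energy.}
We use the Hellinger--Reissner functional
\[
\cL_\g(\Psi)=\iint\big(\eta\cdot D\Psi-\tfrac12N\eta\cdot\eta+\tfrac12Me'\Psi:e'\Psi\big),
\]
which satisfies
\[
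\tfrac12a_\g(\Psi,\Psi)=\cL_\g(\Psi)+\tfrac12\iint N^{-1}(D\Psi-N\eta)\cdot(D\Psi-N\eta).
\]
Define $\cL_\tg$ in the same way, with the same $\eta$. Then $\cL_\g(V)\le\frac12a_\g(V,V)$. By \eqref{defect2}, $\frac12a_\tg(\tilde V,\tilde V)\le\cL_\tg(\tilde V)+C\hh$. By \eqref{swap}, $|\cL_\tg(V)-\cL_\g(V)|\le C\hh$.

It remains to estimate
\[
\cL_\tg(\tilde V)-\cL_\tg(V)=\iint\big(-\partial_s\eta\cdot Z+\eta\cdot\tilde P\nabla'Z+\tilde Me'V:e'Z+\tfrac12\tilde Me'Z:e'Z\big).
\]
We use Plancherel's theorem and \eqref{Z}. At frequency $\xi$, the first term is at most $C(\mathcal S/\delta)^{1/2}(\delta\X)^{1/2}\le C\X$. The second and third are at most $C(1+\vartheta)^{1/2}\X$, by \eqref{Etilde}. The last is at most $C\vartheta\X$. Proposition \ref{propX} now yields
\begin{equation}\label{en}
a_\tg(\tilde V,\tilde V)\le a_\g(V,V)+C\hh .
\end{equation}

\medskip\noindent\emph{Step 4: the work of the load.}
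By \eqref{Z}, $\max_s\|Z(s)\|^2\le C\delta\hh$, so $|\ell_\tg(Z)|\le C\hh$.

Define $v,\tilde v$ on $\Omega$ by $v(t(s),\cdot)=\tilde v(\tilde t(s),\cdot)=V(s,\cdot)$. For a.e.\ $x_1$, let $K(x_1)$ be the interval with endpoints $t^{-1}(x_1)$ and $\tilde t^{-1}(x_1)$. Then
\[
(\tilde v-v)(x_1,\cdot)=\pm\int_{K(x_1)}(QV-p\nabla'V_1)\,ds .
\]
We have $\int_{K(x_1)}p\le\delta$, and hence $\int_{K(x_1)}n\le Ch^\alpha$ by \eqref{mor}. A given $s$ belongs to $K(x_1)$ only if $x_1$ lies between $t(s)$ and $\tilde t(s)$, that is, in a set of measure at most $\delta$. The Cauchy--Schwarz inequality, Fubini's theorem and \eqref{FX} give
\[
\|\tilde v-v\|^2\le C\delta h^\alpha\|V\|_\g^2+C\delta^2\iint p|\nabla'V|^2\le Ch^2+C\delta\hh\le C\hh^2 .
\]
Thus $|\ell_\tg(\tilde V)-\ell_\g(V)|\le C\hh$. Together with \eqref{JV} and \eqref{en}, this proves \eqref{goal}, and hence \eqref{main}.

\medskip\noindent\emph{Step 5: proof of \eqref{main2}.}
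By \eqref{goal} and \eqref{main}, $\J_\tg(\tilde V)\le\J_\tg(\tilde U)+C\hh$. Therefore $\|\tilde V-\tilde U\|_\tg^2\le C\hh$. The first term of \eqref{main2} is bounded by writing $\tilde U-U=(\tilde U-\tilde V)+Z+(V-U)$ and using Lemma \ref{lemF}. The second is bounded by means of \eqref{defect2}.

For the third, write $\tilde V-\rho_h*U=Z+\rho_h*W$, where $W=T_h^{X_0}U-U$. The contribution of $Z$ is controlled by \eqref{Z}. The proofs of \eqref{Vvar} and of the first inequality in \eqref{swap} apply to $\rho_h*W$, and give
\[
\iint\tilde m|e'(\rho_h*W)|^2\le C\int(1+\vartheta)\E_{\rho_h*W}\,d\xi\le C\|W\|_\g^2\le Ch .
\]
Theorem \ref{th} is proved, subject to Proposition \ref{propX}.\qed

\subsection{Proof of Proposition \ref{propX}}\label{secX}

Let $W=T_h^{X_0}U-U$. Since $V-U=\rho_h*W+(\rho_h*U-U)$, the first assertion follows from \eqref{R1}.

Let $\varrho(\xi)$ be the Fourier multiplier of the convolution with $\rho_h$. It decays rapidly as a function of $h\xi$, so $(1+\vartheta)^2|\varrho|^2\le C$. By \eqref{R2},
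\begin{equation}\label{dyad}
\int\vartheta(1+\vartheta)|\varrho|^2\E_U\,d\xi\le C\sum_{k\le1/h}\frac{(hk)^{2-\alpha}}k+Ch\le C\hh .
\end{equation}
As $\E_V\le2|\varrho|^2(\E_U+\E_W)$, we obtain $\int\vartheta(1+\vartheta)\E_V\,d\xi\le C\hh$.

Since $\zeta_h=1$ on the support of $T_h^{X_0}U$, we have $R=\Pi_hDW$. Hence
\[
\int(1+\vartheta)^2\mathcal R\,d\xi\le C\|W\|_\g^2\le Ch .
\]

It remains to treat $\mathcal S$. Set $S_1=(1-\zeta_h)S$ and $S_2=S\nabla'\zeta_h$. Both vanish outside $\omega_{2h}$, and \eqref{Sbound} and \eqref{R3} give
\[
\iint\frac{|S_1|^2}m\le Ch,\qquad\iint\frac{|S_2|^2}m\le\frac Ch .
\]
By Lemma \ref{lemtau}, $\partial_s\eta=\rho_h*(-\Div'S+\Div'S_1+S_2-p\zeta_hf)$ on $\RR^2$. The Cauchy--Schwarz inequality on each block and \eqref{block} yield
\[
\mathcal S\le C|\varrho|^2\Big(\vartheta\E_U+\vartheta\int_0^1\frac{|\hat S_1|^2}m\,ds+\delta\lambda^\alpha\int_0^1\frac{|\hat S_2|^2}m\,ds+\delta\int_0^L|\widehat{\zeta_hf}|^2dx_1\Big).
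\]
Multiply by $1+\vartheta$ and integrate in $\xi$. The first term is bounded by \eqref{dyad}, the second by $Ch$, and the fourth by $C\delta$. By the last assertion of Lemma \ref{lemPi}, the third is at most
\[
C\delta\Big(\sum_{k\le1/h}k^{-\alpha}hk+h^\alpha\Big)\frac1h\le C\hh .
\]
This proves the proposition.\qed

\section{Proof of Theorem \ref{thopt}}

After a rigid motion, $\omega$ coincides with $\{x_2>0\}$ in a square $(-a,a)^2$. Fix a non-zero $\phi\in C_c^\infty(-a,a)$, and $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Put $t_0=L/2$. Recall from \eqref{iso} that $b>0$.

\medskip\noindent\emph{Step 1: the load.}
On $\omega$, let
\begin{gather*}
w=\chi(x_2/a)\big(x_2\phi(x_3)e_2-(b+\tfrac12)x_2^2\dot\phi(x_3)e_3\big),\\
g=\Div'M^\circ e'w=\Delta'w+(1+2b)\nabla'\Div'w .
\end{gather*}
Both fields vanish on $\partial\omega$. Define $u_*=\chi(\frac{x_1-t_0}{t_0})(w-\frac12|x_1-t_0|g)$. Let $f\in L^\infty$ be equal to $-\Div\sC^\circ e(u_*)$ on each side of $\{x_1=t_0\}$.

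The traction of $u_*$ jumps by $-g$ across this plane. Hence $u_*=G_{\g_*}f$, where $\g_*$ is the profile of Corollary \ref{corBC} for $\nu=dx_1$ and $\mm$ equal to $dx_1$ plus a unit mass at $t_0$. Indeed, this profile describes a homogeneous body containing a membrane with tensor $M^\circ$.

For small $r>0$, define $\psi_r\in C_c^\infty(\omega)$ by $\psi_r=\phi(x_3)\,\partial_2[\chi(x_2/r)]$. Then
\begin{equation}\label{react}
\lim_{r\to0}\int_\omega(M^\circ e'w)_{22}\,\psi_r\,dx'=-(2+2b)\int\phi^2\ne0 .
\end{equation}
Thus the membrane exerts a force on the wall.

\medskip\noindent\emph{Step 2: the media.}
Fix a small $d>0$, and let $h\to0$. Put
\[
q=\lceil h^{-\alpha}\rceil,\qquad t_j=t_0+jd/q\quad(1\le j\le q),\qquad\mu_h=(2hq)^{-1}.
\]
As $hq\to0$, the layers $\{|x_1-t_j|<h\}$ are eventually disjoint. Let $\Theta\subset\Omega$ be their union. Let $\mu=\mu_h$ in $\Theta$ and $\mu=1$ elsewhere.

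For $\iota\in\{-1,0,1\}$, let $\sC^\iota=\sC^\circ$ outside $\Theta$. In the $j$th layer, define $\sC^\iota$ through \eqref{square} by the coefficients
\[
(\kappa^\iota\mu_h^{-1}N^\circ,\,B^\circ,\,\mu_hM^\circ),\qquad\kappa^\iota=2+\iota\operatorname{sign}(x_1-t_j).
\]
These tensors satisfy \eqref{hyp} with the modulus $\mu$, uniformly in $h$ and $d$. Their profiles satisfy \eqref{Ha} with $\Lambda'$ depending on $d$ but not on $h$. Indeed, $\int_I\mu$ is at most $\mu_h|I|\le|I|^\alpha$ if $|I|\le h$, and at most $|I|+|I|/d+2/q$ in general.

With $t(s)=Ls$, the three profiles are at mutual distance at most $Ch/\mu_h\le Ch^{2-\alpha}$. Let $u^\iota$ and $\sigma^\iota$ be the displacements and the stresses, and let $F_\iota=\int_\Omega f\cdot u^\iota$. We claim that, for $d$ small enough,
\begin{equation}\label{claim}
\liminf_{h\to0}\ h^{-1}\max_{\iota=\pm1}|F_\iota-F_0|>0 .
\end{equation}

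Suppose instead that $F_{\pm1}-F_0=o(h)$ along a sequence. Write $\tau=\sigma e_1$, and let $\sigma'$ be the tangential block of $\sigma$. By \eqref{square},
\[
\sC^{-1}\sigma:\sigma=N\tau\cdot\tau+M^{-1}(\sigma'-B^T\tau):(\sigma'-B^T\tau).
\]
The complementary energy $\mathcal W_\iota(\sigma)=\int_\Omega(\sC^\iota)^{-1}\sigma:\sigma$ is therefore affine in $\iota$. Since $\sigma^0-\sigma^\iota$ is divergence free, $\mathcal W_\iota(\sigma^0)=F_\iota+\mathcal W_\iota(\sigma^0-\sigma^\iota)$. Adding these identities for $\iota=\pm1$ gives
\begin{equation}\label{close}
\int_\Omega\mu^{-1}|\sigma^1-\sigma^0|^2dx\le C(2F_0-F_1-F_{-1})=o(h).
\end{equation}

\medskip\noindent\emph{Step 3: the boundary layer.}
For a function $v$ on $\Omega$ and $y\in(-1,1)\times\RR$, set
\[
\bar v(y)=\frac1q\sum_{j=1}^q\int v(t_j+hy_1,hy_2,x_3)\,\phi(x_3)\,dx_3 .
\]
For fixed $R$ and small $h$,
\[
\int_{|y_2|<R}|\bar v|^2dy\le\frac Ch\int_{\Theta\cap\{x'\in\omega_{Rh}\}}\mu|v|^2dx .
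\]
By \eqref{R3}, the averages of $e(u^\iota)$ and of $\mu_h^{-1}\sigma^\iota$ are bounded in $L^2$ on bounded sets. By \eqref{close}, along a subsequence, the averages of $\mu_h^{-1}\sigma^0$ and $\mu_h^{-1}\sigma^1$ have the same weak limit $\Sigma$.

The plane fields $h^{-1}(\bar u_1^\iota,\bar u_2^\iota)$ vanish for $y_2<0$, and their strains are the averages of $e_{ij}(u^\iota)$ for $i,j\le2$. By Korn's inequality we may assume that they converge, weakly in $H^1$ on bounded sets, to fields $v^\iota$. The average of $e_{33}(u^\iota)$ tends to $0$. To see this, integrate by parts in $x_3$ and use $\|u_3^\iota\|_{L^2(\omega_{Rh})}\le CRh\|e'u^\iota\|_{L^2(\omega)}$.

For $\iota=0,1$, with $\kappa^\iota=2+\iota\operatorname{sign}y_1$, the constitutive law becomes
\begin{equation}\label{law}
\begin{gathered}
\partial_1v_1^\iota+b\,\partial_2v_2^\iota=\frac{\kappa^\iota\Sigma_{11}}{l+2},\qquad\partial_1v_2^\iota+\partial_2v_1^\iota=\kappa^\iota\Sigma_{12},\\
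\Sigma_{22}=b\Sigma_{11}+(2+2b)\partial_2v_2^\iota .
\end{gathered}
\end{equation}
The equilibrium equations become $\partial_1\Sigma_{1i}+\partial_2\Sigma_{2i}=0$ in $\{y_2>0\}$, for $i=1,2$. In this half-strip, $v^0$ thus solves an elliptic system with constant coefficients, and is real analytic.

The last relation in \eqref{law} shows that $v_2^0=v_2^1=:v_2$. On $(0,1)\times\RR$, the first two relations give
\[
\partial_1^2v_2-b\,\partial_2^2v_2=\kappa\Big(\partial_1\Sigma_{12}-\frac{\partial_2\Sigma_{11}}{l+2}\Big)\qquad\text{for both }\kappa=2\text{ and }\kappa=3 .
\]
Hence $v_2$ solves the wave equation there. It vanishes for $y_2<0$, so by d'Alembert's formula it vanishes on $\{0<y_2<\sqrt b\min(y_1,1-y_1)\}$. By analyticity, $v_2=0$.

It follows that $\Sigma_{22}=\frac l2\partial_1v_1^0$ and $\Sigma_{12}=\frac12\partial_2v_1^0$. The second equilibrium equation then reads $\partial_2\partial_1v_1^0=0$ in the half-strip. Since $v_1^0$ has zero trace on $\{y_2=0\}$, we get $\partial_1v_1^0=0$, and so $\Sigma_{22}=0$. In particular,
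\begin{equation}\label{noreact}
\frac1h\int_{\Theta\cap\{0<x_2<h\}}\sigma^0_{22}\,\phi(x_3)\,dx\longrightarrow\frac12\int_{(-1,1)\times(0,1)}\Sigma_{22}\,dy=0 .
\end{equation}

\medskip\noindent\emph{Step 4: the balance of forces.}
Let $r$ be small, with $4d\le r$. Test the equation for $u^0$ with
\[
\varphi=\chi\big(\tfrac{x_1-t_0}r\big)\chi\big(\tfrac{x_2}r\big)\min\{1,x_2/h\}\,\phi(x_3)\,e_2 .
\]
The load contributes $O(r^2)$. The $L^2$ norm of $e(\varphi)$ is at most $C(r/h)^{1/2}$ on $\{x_2<h\}$, and at most $C$ on $\{h<x_2<r\}$. By \eqref{R3}, the region $\Omega\setminus\Theta$ therefore contributes $O(r^{1/2})$. By \eqref{R3} again, $\int_\Theta\sigma^0_{23}\partial_3\varphi_2=O(r)$. In $\Theta$ we have $\partial_2\varphi_2=h^{-1}\phi\,\mathbf 1_{\{0<x_2<h\}}+\psi_r$. Thus \eqref{noreact} gives
\begin{equation}\label{bal}
\limsup_{h\to0}\Big|\int_\Theta\sigma_{22}^0\,\psi_r\,dx\Big|\le Cr^{1/2},
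\end{equation}
with $C$ independent of $r$ and $d$.

In $\Theta$, $\sigma^0_{22}=b\sigma^0_{11}+\mu_h(M^\circ e'u^0)_{22}$. The stress is bounded in $L^1(\Omega)$. By equilibrium, the function $x_1\mapsto\int_\omega\sigma_{11}^0\psi_r\,dx'$ is then bounded in $W^{1,1}(0,L)$. As the total thickness $2hq$ tends to $0$, so does $\int_\Theta\sigma^0_{11}\psi_r$.

The proof of Corollary \ref{corBC} shows that the profile of $\sC^0$, suitably parametrized, is within $Cd$ of $\g_*$. Theorem \ref{th} with $\alpha=0$ gives $\|u^0-u_*\|\le Cd^{1/2}$. Since $\mu\ge1$, $u^0$ is bounded in $H^1_0$. By interpolation, $\|u^0(x_1,\cdot)-w\|\le Cd^{1/4}$ in the layers.

Integrate by parts in $x'$ and recall that $2hq\mu_h=1$. Then \eqref{bal} yields
\[
\Big|\int_\omega(M^\circ e'w)_{22}\,\psi_r\,dx'\Big|\le Cr^{1/2}+Cd^{1/4}\|\nabla'\psi_r\| .
\]
If first $r$ and then $d$ are chosen small, this contradicts \eqref{react}. The claim \eqref{claim} is proved.

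\medskip\noindent\emph{Step 5: conclusion.}
Fix such a $d$. By Theorem \ref{th}, the three Green operators differ by $O(h)$ in norm. Hence \eqref{claim} persists if $f$ is replaced by an element of $C_c^\infty(\Omega;\RR^3)$ that is close enough to it in $L^2$.

It remains to make the media isotropic. In each half-layer, alternate the moduli $\mu_h\big(1\pm\sqrt{1-1/\kappa^\iota}\big)$ in equal proportions. Their mean is $\mu_h$, and the mean of their inverses is $\kappa^\iota/\mu_h$. Both are comparable to $\mu_h$, so \eqref{cone} and \eqref{Ha} still hold with fixed constants.

As the alternation is refined, the isotropic profiles converge uniformly to those of $\sC^\iota$. By Theorem \ref{th}, so do the Green operators in norm. For each small $h$ we thus obtain two isotropic media at distance at most $Ch^{2-\alpha}$ whose values of $\int_\Omega f\cdot u$ differ by at least $ch$. Theorem \ref{thopt} follows.\qed

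\end{document}
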